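\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title{Two convex polygons with exactly $\aleph_0$ tilings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set of tiles is called $\sigma$-morphic if it tiles the plane in exactly $\aleph_0$ non-congruent ways. We exhibit a convex pentagon and a convex hexagon, with sides
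\[
6,\ 7,\ 7,\ 7,\ 5\qquad\textrm{and}\qquad 5,\ 7,\ 7,\ \sqrt{19},\ \sqrt{19},\ 5,
\]
which form a $\sigma$-morphic set. This answers a question of D\v{z}uklevski, who found a $\sigma$-morphic set of six convex polygons and asked whether three, or even two, are enough. We also list all tilings by our pair. In particular, each of the two polygons alone tiles the plane in exactly one way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The problem of prescribing the number of tilings by a given tile goes back to Gr\"unbaum and Shephard \cite{GS77,GS87}. They asked whether for every $m$ some closed topological disc tiles the plane in exactly $m$ ways, and examples are known only for small $m$ (cf.~\cite{Myers}). They also noticed that whenever one of their tiles had infinitely many tilings, it had a continuum of them. This led them to ask for a tile with exactly $\aleph_0$ tilings. Both questions are open. More is known when the rules are relaxed. Harborth \cite{Harborth} obtained every finite number of tilings with two tiles, and Schmitt \cite{Schmitt86,Schmitt87} found pairs of tiles with exactly $\aleph_0$ tilings. Ba\v{s}i\'c, D\v{z}uklevski and Slivkov\'a \cite{BDS} obtained $\aleph_0$ tilings with one tile and generalized matching rules.

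The constructions with $\aleph_0$ tilings just mentioned control which sides may meet, either by explicit rules or by bumps and dents. Neither device is available for unmarked convex tiles. The first convex example is due to D\v{z}uklevski \cite{Dz}, who cut one of Schmitt's pairs into four convex hexagons and two convex pentagons. He then asked \cite[Section 4]{Dz} whether there is an example with three, or even two, convex tiles. We will show that two suffice.

Given a finite set $\mathcal S$ of polygons, a \emph{tiling} by $\mathcal S$ is a family of congruent copies of members of $\mathcal S$ which cover the plane and have disjoint interiors. Reflected copies are allowed, and the tiling need not be edge-to-edge. Two tilings are \emph{congruent} if an isometry maps one onto the other. The set $\mathcal S$ is \emph{$\sigma$-morphic} if its tilings fall into exactly $\aleph_0$ congruence classes.

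We identify the plane with $\mathbb C$ and write
\[
[x,y]:=x+y\omega,\qquad\textrm{where}\quad \omega=e^{\pi i/3}.
\]
Thus $\omega^2=\omega-1$ and $|[x,y]|^2=x^2+xy+y^2$. Let $N$ be the pentagon $ABCDE$ with
\[
A=[0,0],\quad B=[6,0],\quad C=[6,7],\quad D=[-2,10],\quad E=[-5,5],
\]
and let $H$ be the hexagon $PURVSW$ with
\[
\begin{gathered}
P=[-12,12],\quad U=[-7,7],\quad R=[-2,10],\\
V=[-5,18],\quad S=[-10,20],\quad W=[-12,17].
\end{gathered}
\]
Their sides have lengths
\begin{equation}\label{eq:sides}
\begin{gathered}
AB=6,\qquad BC=CD=DE=UR=RV=7,\\
EA=WP=PU=5,\qquad VS=SW=\sqrt{19}.
\end{gathered}
\end{equation}
With $\theta:=\arccos(-1/7)\approx 98.21\dg$, their angles are
\begin{equation}\label{eq:angles}
\begin{gathered}
A=B=D=P=R=S=120\dg,\qquad E=U=\theta,\qquad C=180\dg-\theta,\\
V=\arccos\frac{-8}{7\sqrt{19}}\approx 105.20\dg,\qquad W=\arccos\frac{-4}{\sqrt{19}}\approx 156.59\dg.
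\end{gathered}
\end{equation}
So both polygons are convex, and $\theta+V+W=360\dg$. Our main result is the following.

\begin{main}\label{th:1}
The pair of convex polygons $\set{N,H}$ is $\sigma$-morphic.
\end{main}

It is observed in \cite[Section 3.2]{Dz}, on the basis of the classification of convex tiles \cite{Reinhardt,Rao}, that no single convex polygon is $\sigma$-morphic. Given this observation, which we do not use below, the number of tiles in Theorem \ref{th:1} is the least possible.

The tilings in Theorem \ref{th:1} can be written down. In Section \ref{sec:blocks} we define two building blocks. A \emph{layer} is an infinite band of pentagons between two zigzag lines. A \emph{cap} fills one side of such a zigzag line. It has a single row of pentagons along the line, and all its other tiles are hexagons (see Figure \ref{fig:1}).

\begin{main}\label{th:2}
Every tiling by $\set{N,H}$ is congruent to exactly one of the following.
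\begin{enumerate}[{\rm(i)}]
\item A tiling $\cH$ by hexagons only.
\item A tiling $\cN$ by pentagons only, which is a two-sided infinite stack of layers.
\item A tiling $\T_\infty$, which consists of one cap and infinitely many layers.
\item The tilings $\T_n$, $n=0,1,2,\ldots$, where $\T_n$ consists of two caps with $n$ layers between them.
\end{enumerate}
\end{main}

The tilings $\cN$ and $\cH$ are classical, since $N$ is a pentagon of type 2 and $H$ is a hexagon of type 3 in Reinhardt's lists \cite{Reinhardt}. The pattern in Theorem \ref{th:2}, with a band of arbitrary width separated from two half-planes by transition rows, was used in \cite[Section 3.1]{Dz}. There it is forced by three non-convex tiles, one for each kind of row, and it is left open whether two tiles of any shape can force it. Theorem \ref{th:2} answers this question too, since our pentagon serves both in the band and in the transition rows.

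We construct the tilings of Theorem \ref{th:2} in Section \ref{sec:blocks}. Section \ref{sec:local} determines the local structure of an arbitrary tiling, and shows that every pentagon lies along an infinite zigzag line. Both theorems are deduced from this in Section \ref{sec:proofs}. Section \ref{sec:remarks} contains a remark on the construction and two questions.

\section{Layers and caps}\label{sec:blocks}

Neither $N$ nor $H$ has a non-trivial symmetry, so the corners of every tile inherit well-defined names $A,B,\ldots,W$. We will often use the fact that a tile is determined by the positions of two adjacent named corners, together with the side of their segment on which it lies.

Let $\tau:=[18,-12]$, and note that $\omega\tau=[12,6]$. For points $z_0,\ldots,z_k$ with $z_k=z_0+\tau$, we denote by $\langle z_0,\ldots,z_k\rangle$ the oriented bi-infinite path formed by the polygonal path $z_0\cdots z_k$ and its translates by $\Z\tau$. Put
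\[
Z:=\big\langle [-12,12],\,[0,0],\,[6,0]\big\rangle .
\]
The edges of $Z$ have lengths $12$ and $6$ alternately, and $Z$ turns by $60\dg$ alternately to the left and to the right. Let $Z^+$ be the closed region to the left of $Z$. We need the isometries
\[
\iota(z):=6-z\qquad\textrm{and}\qquad \phi(z):=\tfrac17[-5,8]\,\bar z+[16,-2].
\]
The half-turn $\iota$ preserves $Z$ and exchanges its two sides. The map $\phi$ is a glide reflection with $\phi(z+\tau)=\phi(z)-\tau$. It maps $Z$ onto
\[
Z':=\big\langle [-2,10],\,[\tfrac{82}7,\tfrac{34}7],\,[16,-2]\big\rangle ,
\]
and it maps $Z^+$ onto the region to the left of $Z'$. Its square is the translation by $\frac{26}{7}[1,4]$, which is a positive multiple of $i\tau$.

Let $N':=\phi\iota(N)$, and let $M$ be the image of $N$ under the reflection $z\mapsto 6-\bar z$. Put $H_0:=H$. Let $H_1$ be $H$ rotated by $-120\dg$ about $R$, and let $H_2$ be $H$ rotated by $120\dg$ about $S$. The corners of these tiles are as follows.
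\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
&A&B&C&D&E\\ \hline
N&[0,0]&[6,0]&[6,7]&[-2,10]&[-5,5]\\
N'&[\frac{82}7,\frac{34}7]&[16,-2]&[13,-7]&[6,0]&[6,7]\\
M&[6,0]&[0,0]&[-7,7]&[-2,10]&[6,5]
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
&P&U&R&V&S&W\\ \hline
H_0&[-12,12]&[-7,7]&[-2,10]&[-5,18]&[-10,20]&[-12,17]\\
H_1&[0,18]&[-5,18]&[-2,10]&[6,5]&[8,8]&[5,13]\\
H_2&[0,18]&[0,23]&[-8,28]&[-13,25]&[-10,20]&[-5,18]
\end{array}
\]
Define $H_j$ for all $j\in\Z$ by $H_{j+3}=H_j+\omega\tau$. The \emph{row} of a tile $T$ is $T^*:=\set{T+k\tau: k\in\Z}$. Now set
\[
\cL:=N^*\cup (N')^*,\qquad \cL^+:=\bigcup_{j\ge 0}\phi^j\cL,\qquad
\cC:=M^*\cup\bigcup_{j\ge 0}H_j^*,\qquad \cH:=\bigcup_{j\in\Z}H_j^*.
\]
A \emph{layer} is a congruent copy of $\cL$, and a \emph{cap} is a congruent copy of $\cC$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(40.89:0.13cm)},y={(100.89:0.13cm)},line join=round]
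\foreach \k in {0,...,4}{
\begin{scope}[shift={(18*\k,-12*\k)}]
\draw (-12,12)--(-7,7)--(-2,10)--(-5,18)--(-10,20)--(-12,17)--cycle;
\draw (0,18)--(-5,18)--(-2,10)--(6,5)--(8,8)--(5,13)--cycle;
\draw (0,18)--(0,23)--(-8,28)--(-13,25)--(-10,20)--(-5,18)--cycle;
\draw (0,18)--(5,13)--(10,16)--(7,24)--(2,26)--(0,23)--cycle;
\draw[fill=black!35] (6,0)--(0,0)--(-7,7)--(-2,10)--(6,5)--cycle;
\draw[fill=black!12] (6,0)--(0,0)--(0,-7)--(8,-10)--(11,-5)--cycle;
\draw[fill=black!12] (-5.714,-4.857)--(-10,2)--(-7,7)--(0,0)--(0,-7)--cycle;
\end{scope}}
\foreach \k in {0,...,4}{
\begin{scope}[shift={(18*\k,-12*\k)}]
\draw[very thick] (-12,12)--(0,0)--(6,0);
\end{scope}}
\end{tikzpicture}
\caption{The zigzag $Z$ (bold), with the first rows of the cap $\cC$ above it and the layer $\iota\cL$ below it. The picture is rotated so that $\tau$ is horizontal.}\label{fig:1}
\end{figure}

\begin{lemma}\label{lem:21}
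\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $\cC$ tiles $Z^+$, and $\cH$ tiles the plane.
\item $\phi(Z^+)\subseteq Z^+$, and $\cL$ tiles the closure of $Z^+\setminus\phi(Z^+)$. Moreover, $\cL^+$ tiles $Z^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a locally finite family $\mathcal F$ of polygons, let $\partial\mathcal F$ be the sum of their counterclockwise boundaries. When a point crosses a segment from right to left, the number of polygons covering it increases by the multiplicity of that segment in $\partial\mathcal F$. So $\partial\mathcal F$ determines the covering number almost everywhere, up to an additive constant.

(i) Put
\[
\begin{split}
\Gamma_0&:=\big\langle[-12,17],\,[-12,12],\,[-7,7],\,[-2,10],\,[6,5]\big\rangle,\\
\Gamma_1&:=\big\langle[-12,17],\,[-10,20],\,[-5,18],\,[-2,10],\,[6,5]\big\rangle,\\
\Gamma_2&:=\big\langle[-10,20],\,[-5,18],\,[0,18],\,[5,13],\,[8,8]\big\rangle,
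\end{split}
\]
and $\Gamma_{j+3}:=\Gamma_j+\omega\tau$ for $j\in\Z$. From the tables we read off
\[
\partial M^*=Z-\Gamma_0\qquad\textrm{and}\qquad \partial H_j^*=\Gamma_j-\Gamma_{j+1}.
\]
Hence $\partial\cC=Z$ and $\partial\cH=0$. Points far to the right of $Z$ are not covered by $\cC$, so $\cC$ tiles $Z^+$. The covering number of $\cH$ is constant. It equals $1$ because $\cH$ agrees with $\cC$ far to the left of $Z$.

(ii) The side $BC$ of $N$ cancels the side $DE$ of $N'$, and the side $BC$ of $N'$ cancels the side $DE$ of $N+\tau$. The point $[6,7]$ lies on the first edge of $Z'$, so the remaining sides give $\partial\cL=Z-Z'$. Since $\cL$ lies in a strip, its covering number is the indicator function of $Z^+$ minus that of $\phi(Z^+)$. This proves the first two assertions. The last one follows because $\bigcap_{j\ge0}\phi^j(Z^+)=\emptyset$.
\end{proof}

By Lemma \ref{lem:21} the following families are tilings of the plane:
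\begin{equation}\label{eq:list}
\cN:=\iota\cL^+\cup\cL^+,\qquad \T_\infty:=\iota\cC\cup\cL^+,\qquad
\T_n:=\iota\cC\cup\bigcup_{j=0}^{n-1}\phi^j\cL\cup\phi^n\cC\quad(n\ge 0).
\end{equation}

\begin{lemma}\label{lem:22}
No two of the tilings $\cH,\cN,\T_\infty,\T_0,\T_1,\ldots$ are congruent.
\end{lemma}
\begin{proof}
For finite $n$ the pentagons of $\T_n$ form $2n+2$ rows. So the number of pentagons in a disc with any fixed centre and radius $r$ is
\[
(2n+2)\frac{2r}{|\tau|}+O(1)\qquad\textrm{as}\quad r\to\infty.
\]
This number is zero for $\cH$, and it grows quadratically for $\cN$ and $\T_\infty$. Of the last two, only $\T_\infty$ contains a hexagon.
\end{proof}

\section{Vertices and seams}\label{sec:local}

Throughout this section $\T$ is an arbitrary tiling by $\set{N,H}$. A comparison of areas shows that $\T$ is locally finite. A \emph{vertex} is a point at which some tile has a corner. The corners $A,B,D,P,R,S$, which have angle $120\dg$, are called \emph{regular}. The corners $E$ and $U$ are called \emph{$\theta$-corners}, and each of them has one side of length $5$ and one of length $7$. Observe that every side other than $AB$ has exactly one regular end.

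\begin{lemma}\label{lem:31}
A set of corners has total angle $180\dg$ only if it consists of a corner $C$ and a $\theta$-corner. Every vertex is surrounded in one of the following ways:
\begin{enumerate}[{\rm(I)}]
\item by three regular corners;
\item by a corner $V$, a corner $W$ and a $\theta$-corner;
\item by a corner $C$, a $\theta$-corner and a tile having the vertex in the interior of a side;
\item by two corners $C$ and two $\theta$-corners.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:angles}) all angles lie between $81\dg$ and $157\dg$, and only $C$ is at most $90\dg$. This gives the first assertion, and it gives (III) when the vertex is interior to a side. At any other vertex three or four corners meet.

Suppose there are three. Up to an error of $0.01\dg$, the five different angles exceed $120\dg$ by
\[
-38.21\dg,\quad -21.79\dg,\quad -14.80\dg,\quad 0\dg,\quad 36.59\dg,
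\]
and three of these excesses must add up to zero. If $W$ is absent we get (I). The corner $W$ cannot occur more than once. If it occurs once, then the other two excesses add up to about $-36.59\dg$, and the only such pair is $-21.79\dg,-14.80\dg$. This is (II).

Suppose there are four, and put $\delta=\theta-90\dg$. Then $C=90\dg-\delta$, and all other angles are at least $90\dg+\delta$. So $C$ occurs two or three times. In the first case we get (IV). The second case needs an angle of $90\dg+3\delta\approx114.64\dg$, which does not exist.
\end{proof}

Vertices of type (I) are also called \emph{regular}. By Lemma \ref{lem:31}, a regular corner never lies in the interior of a side of another tile.

Let $v$ be an irregular vertex, and consider two sides which start at $v$ and run along the same ray. Their far ends are regular corners, so the two sides have the same length. In view of (\ref{eq:sides}) this has the following consequences.
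\begin{itemize}
\item In type (II), the side $VS$ coincides with the side $WS$, the side $VR$ with the longer side of the $\theta$-corner, and the side $WP$ with its shorter side.
\item In type (III), the two corners share a side of length $7$.
\item In type (IV), the two $\theta$-corners share their side of length $5$. So each corner $C$ is adjacent to exactly one $\theta$-corner, along a side of length $7$.
\end{itemize}
Thus every corner $C$ is adjacent to exactly one $\theta$-corner. We call such a pair of corners a \emph{joint}, and their common side its \emph{stem}. The other two sides of the joint form a straight segment of length $7+5=12$, called its \emph{base}. Both ends of a base are regular vertices. A $\theta$-corner is \emph{joined} if it belongs to a joint. Otherwise it lies at a vertex of type (II), and we call it \emph{free}.

\begin{lemma}\label{lem:32}
Every side $AB$ is the side $AB$ of a second pentagon. Every base is the base of a second joint, which lies on its opposite side.
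\end{lemma}
\begin{proof}
Let $I$ be a side $AB$ or a base. Its ends are regular vertices, so the tiles across $I$ cover it by whole sides. Suppose two of these sides meet at an interior point of $I$. Then the corners at this point which lie across $I$ have total angle $180\dg$. By Lemma \ref{lem:31} they form a joint, and the base of this joint is contained in $I$. So $I$ has length $12$ and equals this base. Otherwise $I$ is covered by a single side. No side has length $12$, and only $AB$ has length $6$, so the lemma follows.
\end{proof}

Now we give one label to each side of each tile. The side $AB$ gets the label $a$. Any other side is labelled according to its irregular end.
\begin{itemize}
\item The two sides which form the base of a joint get the label $b$.
\item The stem of a joint gets the label $s^+$ as a side of the corner $C$, and $s^-$ as a side of the $\theta$-corner.
\item The sides $VR$, $WP$, $VS$, $WS$ get the labels $x^+$, $y^+$, $z^+$, $z^-$, respectively.
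\item The sides of length $7$ and $5$ of a free $\theta$-corner get the labels $x^-$ and $y^-$, respectively.
\end{itemize}
By the preceding discussion and Lemma \ref{lem:32}, two sides which overlap are labelled $a,a$, or $b,b$, or by the same letter with opposite signs.

Each regular corner receives the unordered pair of labels of its sides. The possibilities are the following.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|ccc}
\textrm{pentagon}&A&B&D\\ \hline
\textrm{stem } CB,\ E\textrm{ joined}&(a,b)&(a,s^+)&(b,s^-)\\
\textrm{stem } CD,\ E\textrm{ free}&(a,y^-)&(a,b)&(s^+,x^-)\\
\textrm{stem } CB,\ E\textrm{ free}&(a,y^-)&(a,s^+)&(b,x^-)\\
\textrm{stem } CD,\ E\textrm{ joined}&(a,b)&(a,b)&(s^+,s^-)\\[2mm]
\textrm{hexagon}&P&R&S\\ \hline
U\textrm{ joined}&(b,y^+)&(s^-,x^+)&(z^+,z^-)\\
U\textrm{ free}&(y^+,y^-)&(x^+,x^-)&(z^+,z^-)
\end{array}
\end{equation}

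\begin{lemma}\label{lem:33}
If a side labelled $a$ or $b$ ends at a regular vertex, then the corners at this vertex are either
\[
(a,b),\ (a,s^+),\ (b,s^-)\qquad\textrm{or}\qquad (a,b),\ (a,y^-),\ (b,y^+).
\]
\end{lemma}
\begin{proof}
Suppose first that no corner at the vertex is $(a,b)$. If two corners share a side labelled $a$, then by (\ref{eq:table}) their other labels belong to $\set{s^+,y^-}$. So both labels of the third corner belong to $\set{s^-,y^+}$. If two corners meet along sides labelled $b$, then their other labels belong to $\set{s^-,x^-,y^+}$. So both labels of the third corner belong to $\set{s^+,x^+,y^-}$. In neither case does (\ref{eq:table}) contain such a corner.

Hence one corner is $(a,b)$, and the other two are $(a,u)$ and $(b,u')$ with matching labels $u,u'$. There is no corner $(a,a)$ or $(b,b)$, so $u\notin\set{a,b}$. Therefore $u=s^+$ or $u=y^-$.
\end{proof}

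We call a pentagon \emph{ordinary} if it is as in the first line of (\ref{eq:table}), and \emph{reversed} if it is as in the second line.

\begin{lemma}\label{lem:34}
\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Every pentagon is ordinary or reversed.
\item Every joint is of one of two kinds. Either it is formed by two ordinary pentagons, and the corners at the ends of its base are $A=(a,b)$ and $D=(b,s^-)$. Or it is formed by a reversed pentagon and a hexagon, and these corners are $B=(a,b)$ and $P=(b,y^+)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lem:33} there is no corner $(b,x^-)$, which excludes the third line of (\ref{eq:table}). So every pentagon has at least one corner $(a,b)$. Two pentagons with a common side $AB$ have exactly two such corners between them, since by Lemma \ref{lem:33} there is one at each end of this side. Together with Lemma \ref{lem:32} this excludes the fourth line.

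(ii) Consider the regular end of the stem. By Lemma \ref{lem:33}, the corner there with label $s^+$ is $(a,s^+)$ if and only if the corner across the stem is $(b,s^-)$. So one tile of the joint is an ordinary pentagon if and only if the other is. If neither is, then the corner $C$ belongs to a reversed pentagon. The $\theta$-corner then belongs to a hexagon, because the corner $E$ of a reversed pentagon is free. The ends of the base are read off from (\ref{eq:table}).
\end{proof}

By Lemma \ref{lem:33}, each end of a side $AB$ or of a base is an end of exactly one segment of each of these two kinds. So these segments link up into paths in which the two kinds alternate. We call the maximal such paths \emph{seams}.

\begin{lemma}\label{lem:35}
Every seam is congruent to $Z$.
\end{lemma}
\begin{proof}
The edges of a seam have lengths $6$ and $12$ alternately, and consecutive edges enclose a corner $(a,b)$, whose angle is $120\dg$. By Lemma \ref{lem:34} each pentagon has exactly one corner $(a,b)$, and each joint has exactly one such corner at the ends of its base. So by Lemma \ref{lem:32} the corners $(a,b)$ at the two ends of an edge of the seam lie on opposite sides of this edge. Hence the seam turns by $60\dg$ alternately to the left and to the right.
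\end{proof}

\section{Proofs of Theorems \ref{th:1} and \ref{th:2}}\label{sec:proofs}

We keep the tiling $\T$ and its labels. First we show that one row of hexagons forces a half-plane of hexagons.

\begin{lemma}\label{lem:41}
If $H_0^*\subseteq\T$, then $H_j^*\subseteq\T$ for all $j\ge0$.
\end{lemma}
\begin{proof}
Every side $WS$ is the side $VS$ of another hexagon, and vice versa. The side $WS$ of $H_0+\tau$ is the side $VS$ of $H_1$, and the side $VS$ of $H_0$ is the side $WS$ of $H_2$. Hence $H_1,H_2\in\T$.

The corner $U$ of $H_1$ lies at the corner $V$ of $H_0$, so it is free. Thus the corner $P$ of $H_1$ is $(y^+,y^-)$, and by Lemma \ref{lem:33} no side labelled $a$ ends at this vertex. The corner across the side $PW$ of $H_1$ has a label $y^-$, and it is not $(a,y^-)$. By (\ref{eq:table}) it is the corner $P$ of a hexagon whose side $PU$ is the side $PW$ of $H_1$. This hexagon is $H_3$.

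The hypothesis is invariant under translation by $\Z\tau$, so the rows $H_1^*$, $H_2^*$ and $H_3^*$ are contained in $\T$. Since $H_3=H_0+\omega\tau$, the lemma follows by induction.
\end{proof}

The next lemma says that there are just two ways to continue a tiling beyond a seam.

\begin{lemma}\label{lem:42}
Suppose $Z$ is a seam of $\T$. Then either $\cC\subseteq\T$, or $\cL\subseteq\T$ and $\phi(Z)$ is a seam of $\T$.
\end{lemma}
\begin{proof}
For $k\in\Z$ the corner $(a,b)$ at the point $k\tau$ lies in $Z^+$. Let $T_k$ be the pentagon to which it belongs. The side $AB$ of $T_k$ joins $k\tau$ to $v_k:=[6,0]+k\tau$. So by (\ref{eq:table}) we have $T_k=N+k\tau$ if $T_k$ is ordinary, and $T_k=M+k\tau$ if $T_k$ is reversed.

Let $J_k$ be the joint in $Z^+$ whose base joins $v_k$ to $(k+1)\tau$. One of its two tiles is $T_{k+1}$. The corner $(a,b)$ at $v_k$ lies outside $Z^+$, and the other two corners at $v_k$ belong to $T_k$ and to the second tile of $J_k$. We apply Lemmas \ref{lem:33} and \ref{lem:34}.
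\begin{itemize}
\item If $T_k$ is ordinary, then these corners are $(a,s^+)$ and $(b,s^-)$. So both tiles of $J_k$ are ordinary pentagons. The second one has $D$ at $v_k$ and $DC$ along the base, so it is $N'+k\tau$.
\item If $T_k$ is reversed, then these corners are $(a,y^-)$ and $(b,y^+)$. So $T_{k+1}$ is reversed. The second tile of $J_k$ is a hexagon with $P$ at $v_k$ and $PU$ along the base, so it is $H_0+(k+1)\tau$.
\end{itemize}
In particular, the pentagons $T_k$ are all ordinary or all reversed.

If they are reversed, then $M^*\cup H_0^*\subseteq\T$, and Lemma \ref{lem:41} gives $\cC\subseteq\T$. If they are ordinary, then $\cL\subseteq\T$. In this case the corner $C$ of $N$ and the corner $E$ of $N'$ form a joint. Its base is the first edge of $Z'$, and the second edge of $Z'$ is the side $AB$ of $N'$. The same holds for all translates by $\Z\tau$. Hence $Z'=\phi(Z)$ is a seam.
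\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
By Lemmas \ref{lem:21} and \ref{lem:22} the listed tilings exist and are pairwise non-congruent. Let $\T$ be any tiling by $\set{N,H}$.

Suppose $\T$ contains no pentagon. Then all irregular vertices are of type (II). So the sides of adjacent tiles are matched as $PU$ with $PW$, $RU$ with $RV$, and $SV$ with $SW$, with their regular ends together. Thus each tile determines its six neighbours, and one tile determines the whole tiling. After an isometry we have $H_0\in\T$, and then $\T=\cH$.

Suppose $\T$ contains a pentagon. Then it has a seam. By Lemma \ref{lem:35}, and since $\iota$ exchanges the sides of $Z$, Lemma \ref{lem:42} applies after an isometry to either side of any seam. If no seam bounds a cap, we move one seam to $Z$. Repeated use of Lemma \ref{lem:42} on both sides gives $\T=\iota\cL^+\cup\cL^+=\cN$.

Otherwise we may assume that $Z$ is a seam and that $\iota\cC\subseteq\T$. We apply Lemma \ref{lem:42} to $\T,\phi^{-1}\T,\phi^{-2}\T,\ldots$ in turn, for as long as its second alternative holds. If it always holds, then $\T=\T_\infty$. If it holds exactly $n$ times before the first alternative occurs, then $\T=\T_n$ by (\ref{eq:list}).
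\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
The list in Theorem \ref{th:2} is countably infinite.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\begin{remark}
Two coincidences drive the construction. The pentagons $N$ and $M$ fit into the same bend of $Z$, so a stack of layers may stop at any seam. The pentagon $M$ and the hexagon $H_{-1}+\tau$ have three consecutive sides in common, so the row $M^*$ can be followed by hexagons. However, by Lemma \ref{lem:41} the hexagons can never give way to pentagons again. If they could, then bands of the two kinds could be stacked with arbitrary widths, and there would be a continuum of tilings.
\end{remark}

All tilings in Theorem \ref{th:2} except $\cH$ and $\cN$ use both polygons. So Theorem \ref{th:1} remains true under the convention that every member of the set must occur in a tiling.

Harborth's theorem \cite{Harborth} suggests the finite counterpart of our result.

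\medskip
\emph{Question 1}. For which integers $m$ is there a pair of convex polygons with exactly $m$ tilings?
\medskip

Our construction does not settle the original problem of Gr\"unbaum and Shephard, in which there is a single tile, not necessarily convex. In Theorem \ref{th:2} one polygon supplies two of the three kinds of rows.

\medskip
\emph{Question 2}. Can a single non-convex polygon supply all three, and admit no further tilings?

\begin{thebibliography}{10}

\bibitem{BDS}
B.~Ba\v{s}i\'c, A.~D\v{z}uklevski, and A.~Slivkov\'a.
\newblock Solutions to seven and a half problems on tilings.
\newblock {\em Electron. J. Combin.}, 30(2):Paper No. P2.50, 2023.

\bibitem{Dz}
A.~D\v{z}uklevski.
\newblock A $\sigma$-morphic convex protoset.
\newblock {\em arXiv:2507.20867}, 2025.

\bibitem{GS77}
B.~Gr\"unbaum and G.~C. Shephard.
\newblock Patch-determined tilings.
\newblock {\em Math. Gaz.}, 61:31--38, 1977.

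\bibitem{GS87}
B.~Gr\"unbaum and G.~C. Shephard.
\newblock {\em Tilings and patterns}.
\newblock W. H. Freeman, New York, 1987.

\bibitem{Harborth}
H.~Harborth.
\newblock Prescribed numbers of tiles and tilings.
\newblock {\em Math. Gaz.}, 61:296--299, 1977.

\bibitem{Myers}
J.~S. Myers.
\newblock Polyform tiling.
\newblock \texttt{www.polyomino.org.uk/mathematics/polyform-tiling/}.

\bibitem{Rao}
M.~Rao.
\newblock Exhaustive search of convex pentagons which tile the plane.
\newblock {\em arXiv:1708.00274}, 2017.

\bibitem{Reinhardt}
K.~Reinhardt.
\newblock {\em \"Uber die Zerlegung der Ebene in Polygone}.
\newblock Dissertation, Universit\"at Frankfurt am Main, 1918.

\bibitem{Schmitt86}
P.~Schmitt.
\newblock Pairs of tiles which admit finitely or countably infinitely many tilings.
\newblock {\em Geom. Dedicata}, 20:133--142, 1986.

\bibitem{Schmitt87}
P.~Schmitt.
\newblock $\sigma$-morphic sets of prototiles.
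\newblock {\em Discrete Comput. Geom.}, 2:271--295, 1987.

\end{thebibliography}

\end{document}
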